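\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{RH}{Basic RH problem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Dispersive Shock Wave of the Focusing Nonlinear Schr\"odinger Equation: Uniform Asymptotics from the First Soliton through the Elliptic Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
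\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with a step between a finite-gap potential and zero. Kotlyarov and Minakov described a bounded number of asymptotic solitons at the leading edge, in a zone of width $O(\ln t)$, with error $O(t^{-1}\ln t)$. We prove an asymptotic formula with error $O(t^{-1})$ that is uniform ahead of the edge, across it, and inside the adjacent elliptic sector, where the number of solitons is of order $t$. For a plane-wave step it covers the whole dispersive shock wave except its trailing edge. The main term is the modulated elliptic wave, with its phase corrected by the logarithm of a Stirling ratio. The radiation and a term of order $t^{-1}\ln t$ are found explicitly. The proof matches a Laguerre parametrix of arbitrary degree directly with the theta-function parametrix.
\end{abstract}

\tableofcontents

\section{Introduction}

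The dispersive shock wave produced by a step has two classical descriptions: a train of asymptotic solitons at its front, and a modulated elliptic wave in its interior. They are valid in zones separated by a wide gap. In this paper we give one formula that contains both and fills the gap, for the problem
\begin{equation}\label{nls}
\ii q_t+q_{xx}+2|q|^2q=0,\qquad q(x,0)=\begin{cases}0,&x\ge0,\\ q_p(x),&x<0.\end{cases}
\end{equation}
The setting is that of Kotlyarov and Minakov \cite{KM}. The potential $q_p$ is finite-gap, and its spectrum consists of $\R$ and finitely many disjoint vertical segments $[E_j,\bar E_j]$. The leftmost segment ends at $E=E_0=A+\ii B$, $B>0$, and the leading edge moves with speed $C=-4A$. There is no discrete spectrum (but see the remark in Section~\ref{s:err}).

Asymptotic solitons for \eqref{nls} were found in \cite{KK,K91}. In \cite{KM} they are computed for $x=Ct-\rho B^{-1}\ln t$ with \emph{bounded} $\rho$, together with the radiation, up to $O(t^{-1}\ln t)$. For a plane-wave step the elliptic wave was obtained along interior rays in \cite{BKS}, see also \cite{BIK}. The closest work on the gap concerns the mKdV equation. There the elliptic wave gives wrong phases for the first solitons \cite{KM15}. Bertola and Minakov \cite{BM} showed that it is accurate to $O(t^{-s})$ at distance $t^s\ln t$ from the edge, $0<s<1$. They also derived soliton formulas from Laguerre parametrices of growing degree, with errors depending on $s$, and left open the general comparison of the two descriptions. In recent work on soliton gases the estimates are either not uniform at the edge \cite{YGW} or are given for a fixed Laguerre degree \cite{CFWYZ}.

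To state the result, put $k_0=-x/4t$, $\theta(k)=2k^2-4k_0k$, and $h^*(k)=\overline{h(\bar k)}$. For $A<k_0<A+\sqrt2B$ we use the usual genus one phase function
\begin{equation}\label{g}
g'(k)=\frac{4(k-\mu)(k-d)(k-\bar d)}{R(k)},\qquad R^2=(k-E)(k-\bar E)(k-d)(k-\bar d),
\end{equation}
where $\mu\in\R$ and $d\in\C_+$ are fixed by
\begin{equation}\label{cond}
g'=\theta'+O(k^{-2}),\quad k\to\infty,\qquad \Im\int_{\bar d}^{d}g'\dd k=0,
\end{equation}
and $g-\theta\to0$ at infinity. By Lemma~\ref{l:g}, $\Im g$ vanishes on an arc $\gamma$ from $E$ to $d$ and on a curve $\Sigma$ from $\mu$ through $d$ to $\infty$. The cuts of $R\sim k^2$ are $\gamma$ and $\bar\gamma$. The role of $\rho$ is taken over by
\[
\nu=t\eta,\qquad \eta=\frac1{2\pi}\int_\R(g'-\theta')\,\dd k>0 .
\]
Near the edge $B(Ct-x)=\nu\ln(t/\nu)+O(\nu)$. For $x\ge Ct$ we set $\nu=0$.

Throughout the asymptotic formulas, $r$ is the reflection coefficient continued analytically from the quadrant $\Re k<A$, $\Im k>0$ up to $\Sigma$ and to both banks of $\gamma$. Let $k_*\le A+\sqrt2B$ be the first value of $k_0$ at which this continuation meets an obstruction (see Section~\ref{s:kstar}). Always $k_*>A$, and $k_*=A+\sqrt2B$ for a plane-wave step. Define
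\[
\delta(k)=\exp\Big[\frac1{2\pi\ii}\int_{-\infty}^{\mu}\frac{\ln(1+|r(s)|^2)}{s-k}\dd s\Big],\qquad
W=(r_--r_+)\,\delta^{-2}\e^{2\ii t\theta}\quad\text{on }\gamma,
\]
\[
\varkappa=\pi\Big(\int_\R\frac{\dd s}{R}\Big)^{-1},\qquad
\zeta(k)=\exp\Big(2\ii\varkappa\int_\infty^k\frac{\dd s}R\Big),\qquad c=\zeta(E),\qquad p=|c|^2<1 .
\]
With the average $\av h=\int_\gamma h\,R_+^{-1}\dd s\big/\int_\gamma R_+^{-1}\dd s$, let
\begin{equation}\label{W0}
\ln W_0=\av{\ln W}-\frac{\ii}{\varkappa}\Re\big\langle(s-\av s)\ln W\big\rangle .
\end{equation}
Finally,
\[
\vartheta(X)=\sum_{j\in\mathbb Z}p^{j^2}X^j,\qquad
\varpi(X)=(1-X)\prod_{j\ge1}\frac{(1-p^{2j}X)(1-p^{2j}/X)}{(1-p^{2j})^2}.
\]

\begin{thm}\label{t1}
As $t\to\infty$, uniformly for $k_0$ in any compact subset of $(-\infty,k_*)$:
\begin{itemize}
\item if $\nu<\frac14$, then $q=q_{par}+O(t^{-1})$;
\item if $\nu\in[n+\frac14,n+\frac54)$, $n=0,1,2,\dots$, then $q=q_{el}+q_{par}+O(t^{-1})$, where
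\begin{equation}\label{qel}
q_{el}=\frac{4\ii\varkappa}{\varpi(c^2)}\,\frac{\sum_{j\in\mathbb Z}Z_j\bar Z_{j+1}}{\sum_{j\in\mathbb Z}|Z_j|^2},\qquad Z_j=c^{j^2}\Lambda^j,\qquad \Lambda=SW_0,
\end{equation}
\begin{equation}\label{S}
S=\frac{n!\,\Gamma(n+\frac32)\,\e^{2\nu}}{2\pi\,\nu^{2n+3/2}} .
\end{equation}
\end{itemize}
Here $q_{par}=O(t^{-1/2})$. The constants in the estimates do not depend on $n$.
\end{thm}

\begin{thm}\label{t2}
Let $\tau=\frac1{2\pi}\ln(1+rr^*)$, and let $\NN$ be the explicit matrix \eqref{NN}. In Theorem~\ref{t1} one can take
\[
q_{par}=\sqrt{\frac{2\tau}{tg''}}\,\big(\NN_{11}^2\e^{\ii\psi}-\NN_{12}^2\e^{-\ii\psi}\big)+\frac{2\tau\tau'}{g''}\,\NN_{11}\NN_{12}\,\frac{\ln t}{t},
\]
\[
\psi=-2t\theta+\tau\ln(2tg'')+2\arg\delta_0-\arg r-\arg\Gamma(\ii\tau)+\frac\pi4 .
\]
All functions are evaluated at $k=\mu$, and $\delta_0=\lim_{k\to\mu}(k-\mu)^{\ii\tau(\mu)}\delta(k)$. For $\nu<\frac14$ one puts $\NN=I$, $g=\theta$, $\mu=k_0$.
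\end{thm}

With $S$ replaced by $1$, formula \eqref{qel} is the modulated elliptic wave given by the usual model problem. Denote it by $q_W$. The two classical descriptions follow from Theorem~\ref{t1}, with the following accuracy.

\begin{cor}\label{c1}
Let $c_0=\lim_{k\to E}(r_--r_+)/\sqrt{k-E}$, and let $\delta_A$ be $\delta(E)$ computed with $\mu=A$. For $\nu\in[n+\frac14,n+\frac54)$ we have $q=q_{sol}+q_{par}+O(\nu^2t^{-1}\ln t)$, where
\[
q_{sol}=\frac{(-1)^n2B\exp[-2\ii(Ax+2t(A^2-B^2))-\ii\arg c_0+2\ii\arg\delta_A]}
{\cosh\Big[2B(x+4At)+(2n+\frac32)\ln(16B^2t)+\ln\frac{2\pi|\delta_A|^2}{n!\,\Gamma(n+3/2)|c_0|\sqrt{2B}}\Big]}
\]
is the soliton of \cite[Theorem 1]{KM}. Thus that formula remains valid for $n=o(\sqrt{t/\ln t})$.
\end{cor}

\begin{cor}\label{c2}
For $\nu\ge\frac14$ we have $q=q_W+O(\nu^{-1}+t^{-1/2})$. The order $\nu^{-1}$ is exact: if $n\to\infty$ and $n=o(\sqrt t)$, there are points with $\nu\in[n+\frac14,n+\frac54)$ at which $|q-q_W|\ge \mathrm{const}/n$.
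\end{cor}

\begin{rem}
For a plane-wave step the theorems apply for $x/t>C-4\sqrt2B$, that is, up to the trailing edge. In this case $\tau\tau'>0$ at $\mu$. By \eqref{N}, $\NN_{11}\NN_{12}$ can vanish at $\mu$ only when $|\Lambda|^2$ is a power of $p$. So the term $t^{-1}\ln t$ is really present. We do not treat the trailing edge itself, nor the sectors $k_0\ge k_*$, where higher genera are expected.
\end{rem}

The proof uses the steepest descent method \cite{DZ} with a $g$-function \cite{DVZ}. The Laguerre parametrix comes from \cite{BM,KM}, and parametrices of growing degree go back to \cite{BLM}. The new step is in Section~\ref{s:band}. After the weight of the outer problem is multiplied by $S$, the Laguerre parametrix matches it to order $t^{-1}$ in every degree.

\section{The Basic Riemann--Hilbert Problem}

We recall what we need from \cite[Sections 2--4]{KM}. The scattering matrix $\left(\begin{smallmatrix}a&-b^*\\b&a^*\end{smallmatrix}\right)$ is analytic off the segments $[E_j,\bar E_j]$, has determinant $1$, and is $I+O(k^{-1})$ at infinity. Its singularities at the end points are at most inverse fourth roots. The segments are oriented downwards, and the $+$ side of a contour is on its left. On $[E,\bar E]$,
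\begin{equation}\label{ab}
(a,b)_-=\ii\,(-b^*,a^*)_+ .
\end{equation}
As in \cite{KM}, $a$ has no zeros in the closed upper half-plane, the banks of the cuts included, and $r=b/a$ is bounded there. Put $f=r_--r_+$.

\begin{RH}
Find $M$, analytic off $\R$ and the segments, with at most inverse fourth root singularities at the end points, such that $M=I+O(k^{-1})$ at infinity and $M_-=M_+J$. Here $J$ equals
\[
\mat1{-r^*\e^{-2\ii t\theta}}{-r\e^{2\ii t\theta}}{1+rr^*},\qquad \mat10{f\e^{2\ii t\theta}}1,\qquad \mat1{-f^*\e^{-2\ii t\theta}}01
\]
on $\R$, on the upper halves of the segments, and on their lower halves, respectively.
\end{RH}

This problem is uniquely solvable, and $q=2\ii\lim_{k\to\infty} kM_{12}$ is the solution of \eqref{nls} constructed in \cite{KM}. The jump conditions say that
\[
Y=M\mat10{-r\e^{2\ii t\theta}}1\ \text{ in }\C_+,\qquad Y=M\mat1{r^*\e^{-2\ii t\theta}}01\ \text{ in }\C_-
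\]
has no jumps. Its isolated singularities are removable, so $Y$ is entire.

By \eqref{ab}, $a$ and $b$ continue across the cut, and near $E$ the function $r$ is analytic in $\sqrt{k-E}$. Moreover $f=\ii/(a_+a_-)$, and this identity persists when the cut is moved. Since $a=O(|k-E|^{-1/4})$, the function $f/\sqrt{k-E}$ is analytic and nonzero at $E$.

\section{The phase function}

\subsection{Signature table}

\begin{lem}\label{l:g}
Let $A<k_0<A+\sqrt2B$. Conditions \eqref{cond} have exactly one solution with $A<\Re d<k_0$. It is continuous in $k_0$, and $(d,\mu)\to(E,A)$ as $k_0\downarrow A$. The zero set of $\Im g$ in $\C_+$ consists of an arc $\gamma$ from $E$ to $d$ and a curve $\Sigma$ from $\mu$ through $d$ to $\infty$. Apart from the point $E$, both lie in the strip $A<\Re k<k_0$. The arc $\gamma$ is on the left of $\Sigma$. Off these curves, $\Im g<0$ on the left of $\Sigma$ and $\Im g>0$ on the right. Finally, $\eta>0$.
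\end{lem}

\begin{proof}
By translation let $A=0$, and write $d=d_1+\ii d_2$. The first condition in \eqref{cond} reads
\begin{equation}\label{alg}
\mu=k_0-d_1,\qquad d_2^2=B^2-2\mu d_1 ,
\end{equation}
and $d_2^2>0$ because $k_0<\sqrt2B$. With $k_s=d_1+\ii sd_2$, the second condition reads
\[
H(d_1):=\Im\int_{d_1}^dg'\dd k=4d_2^2\int_0^1\sqrt{1-s^2}\,\Re\frac{k_s-\mu}{\sqrt{k_s^2+B^2}}\,\dd s=0,
\]
where the root has positive real part. Using \eqref{alg} one finds $\partial g'/\partial d_1=4|d-\mu|^2/R$. Hence
\[
H'(d_1)=4|d-\mu|^2\int_0^1\Re\frac1{\sqrt{k_s^2+B^2}}\,\frac{\dd s}{\sqrt{1-s^2}}>0 .
\]
Also $H(0+)=\Im\theta(E)<0$, and $H(k_0)>0$ because $\Re(k/\sqrt{k^2+B^2})>0$ for $\Re k>0$. This proves the statements about $(d,\mu)$.

The differential $\dd g$ has no residues. Its period around $\{E,d\}$ is the real number $2\pi\eta$, and its period around $\{d,\bar d\}$ is $4\ii H=0$ up to sign. So $u=\Im g$ is single-valued on the Riemann surface of $R$. It is odd under the exchange of sheets and vanishes on $\R$ and at the branch points. In $\C_+$, one arc of $\{u=0\}$ leaves each of $E$, $\mu$, $\infty$, and three arcs leave $d$. There are no other critical points. Since $|u|$ is subharmonic, the zero set bounds no bounded domain. Hence the three arcs from $d$ end at $E$, $\mu$, $\infty$, and there are no other arcs.

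Follow $u$ up the left side of the imaginary axis. Put $\Pi(s)=(\mu-\ii s)\sqrt{(d-\ii s)(\bar d-\ii s)}$, $\Pi(0)>0$. For $s>0$ the argument of $\Pi$ decreases from $0$ and stays above $-\pi$. We have
\[
\frac{\dd}{\dd s}u(\ii s)=-\frac{4\Re\Pi}{\sqrt{B^2-s^2}}\quad(s<B),\qquad \frac{\dd}{\dd s}u(\ii s)=\frac{4\Im\Pi}{\sqrt{s^2-B^2}}\quad(s>B).
\]
The first expression is negative at $s=0$ and changes sign at most once. The second is negative. As $u(0)=u(E)=0$, we get $u(\ii s)<0$ for $s\ne0,B$. The set $(\gamma\cup\Sigma)\setminus\{E\}$ is connected and contains $d$, so it lies in $\Re k>0$. In particular $\gamma$ is on the left of $\Sigma$. The signs of $u$ now follow from its behavior at infinity.

Since $u\le0$ on both sides of $\gamma$, the function $u-\Im\theta$ is superharmonic in $\C_+$. It vanishes on $\R\cup\{\infty\}$ and is positive at $E$, so it is positive in $\C_+$. Therefore $u>0$ for $\Re k\ge k_0$, and $g'>\theta'$ on $\R$ by Hopf's lemma.
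\end{proof}

\subsection{The number $k_*$}\label{s:kstar}

Let $\Omega$ be the part of $\C_+$ on the left of $\Sigma$, cut along $\gamma$. Call $k_0$ \emph{regular} if $a$ and $b$ continue analytically from the quadrant $\Re k<A$ to $\Omega$ and to its finite boundary points other than $E$, and $a\ne0$ there. The two banks of $\gamma$ are counted separately. We define $k_*$ as the largest number not exceeding $A+\sqrt2B$ such that all $k_0\in(A,k_*)$ are regular.

By Lemma~\ref{l:g}, $\Omega$ lies in $\Re k<k_0$. In its part with $\Re k>A$, the continuation is $(a,b)$ above $\gamma$ and $\ii(-b^*,a^*)$ below $\gamma$. Hence
\[
k_*\ge\min\big(\{A+\sqrt2B\}\cup\{\Re E_j: j\ge1\}\cup\{\Re k:\ b^*(k)=0,\ \Re k>A,\ \Im k\ge0\}\big).
\]
The right side exceeds $A$, since $b^*$ is analytic at infinity, continues across the cut, and has an algebraic singularity at $E$.

For a plane wave $r=\ii(k-A-\sqrt{(k-A)^2+B^2})/B$, and $a$ has no zeros on either sheet. So $k_*=A+\sqrt2B$. On the real axis the continuation from the left has the increasing modulus $(k-A+\sqrt{(k-A)^2+B^2})/B$, with the positive root. This gives $\tau\tau'>0$.

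\medskip
By compactness it is enough to prove the theorems for $k_0$ in a small neighborhood of a fixed point $k_0^\circ<k_*$. All constants below are uniform in this neighborhood. If $k_0^\circ>A$, then $\eta\asymp1$. The delicate case is $k_0^\circ=A$.

\subsection{Local change of variable in a vicinity of $\gamma$}

\begin{lem}\label{l:y}
Let $k_0^\circ\ge A$ and $k_0>A$. There is a conformal map $y(k)$ of a neighborhood $U$ of $\gamma$, with $y(E)=0$, $y(d)=4\eta$ and $y(\gamma)=[0,4\eta]$, such that
\begin{equation}\label{y}
-2\ii\,\dd g=\sqrt{\frac{y-4\eta}{y}}\,\dd y .
\end{equation}
The image $y(U)$ is a fixed convex domain, which can be chosen arbitrarily close to the segment $[0,4\eta(k_0^\circ)]$. If $k_0^\circ=A$, then
\begin{equation}\label{small}
|d-E|\asymp\eta,\qquad y'=-2\ii\theta'+O(\eta),\qquad 8B(k_0-A)=2\eta\ln\frac1\eta+O(\eta).
\end{equation}
\end{lem}

Writing $y=\eta(v+2+v^{-1})$ with $|v|>1$ and integrating \eqref{y}, we get
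\begin{equation}\label{v}
2\Im g=\eta\Re(v-v^{-1}-2\ln v).
\end{equation}
On $\partial U$ we have $|y|\asymp1$, $|v|\asymp1/\eta$, and $|v|-1$ is bounded below.

\begin{proof}
Let $k_0^\circ>A$. Define $y$ on $\gamma$ by $\int_E^k|\dd g|=\frac12\int_0^y\sqrt{(4\eta-s)/s}\,\dd s$. Both sides have total mass $\pi\eta$, so $y(d)=4\eta$. At $E$ both sides vanish like a square root, and the corresponding integrals from $d$ vanish like the power $3/2$. Hence $y$ is analytic with $y'\ne0$ along the closed arc. It is injective on the arc, and so it is conformal in a neighborhood. Comparison of the periods gives the sign in \eqref{y}. The construction is continuous in $k_0$.

Let $k_0^\circ=A$. On a small fixed disk $U_0$ centered at $E$, put
\[
h=-8\ii(k-\mu)\sqrt{\frac{k-\bar d}{k-\bar E}}=-2\ii\theta'+O(|d-E|),
\]
which is within $B$ of $8B$. In terms of divided differences we solve
\[
y'=h\,\sqrt{\frac{y[k,E]}{y[k,d]}}=h\,\sqrt{1+(E-d)\frac{y[k,E,d]}{y[k,d]}},\qquad y(E)=0,
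\]
for $y'$ in the ball $\|y'-h\|_\infty\le B$ of analytic functions on $U_0$. The quantity $y[k,d]$ is an average of $y'$, so it is within $2B$ of $8B$. By the maximum principle, $\|y[\cdot,E,d]\|_\infty\le \mathrm{const}\,\|y'\|_\infty$. So the right side is $h+O(|d-E|)$ and has Lipschitz constant $O(|d-E|)$. It therefore has a fixed point, and $y$ is univalent since $\Re y'>0$.

The equation for $y'$ is \eqref{y} with $y(d)$ in place of $4\eta$. Integration over $\partial U_0$ gives $y(d)=4\eta$. On the preimage of $[0,4\eta]$ the form $\dd g$ is real, so this preimage is $\gamma$. This proves the first two relations in \eqref{small}. On $\partial U$ we have $\Im g=\Im\theta+O(\eta)$, while \eqref{v} gives
\[
2\Im g=\Re y-2\eta\ln\tfrac1\eta+O(\eta)=2\Im(\theta-\theta(E))-2\eta\ln\tfrac1\eta+O(\eta).
\]
Since $\Im\theta(E)=-4B(k_0-A)$, the third relation follows.
\end{proof}

\section{The model problem}

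In this section $\nu\ge\frac14$. We construct a matrix $\NN=\sigma_2\NN^*\sigma_2$, analytic off $\gamma\cup\bar\gamma$, such that $\NN(\infty)=I$ and
\begin{equation}\label{model}
\NN_-=\NN_+\mat0{-1/(SW)}{SW}0\quad\text{on }\gamma .
\end{equation}

\subsection{Solution in theta functions}

Closing the real line in $\C_+$, we get $\oint_\gamma\dd s/R=\pi/\varkappa$ and $\Im\av s=\varkappa$. So $\zeta$ is single-valued off $\gamma\cup\bar\gamma$, $\zeta\zeta^*=1$, and $\zeta_+\zeta_-=c^2$ on $\gamma$. Also $\ln|c|=\ln|\zeta(d)|=-2\varkappa\Im\int_{\Re d}^d\dd s/R<0$, as in the computation of $H'$. By Abel's theorem, $\zeta$ identifies the Riemann surface of $R$ with $\C^\times/p^{2\mathbb Z}$, and the exchange of sheets is $\zeta\mapsto c^2/\zeta$.

Put
\begin{equation}\label{D}
\ln D=\frac{\ii R}{4\varkappa}(\mathcal I+\mathcal I^*),\qquad \mathcal I(k)=\Big\langle\frac{\ln W_0-\ln W(s)}{s-k}\Big\rangle .
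\end{equation}
By the Plemelj formula, $D_+D_-W=W_0$ on $\gamma$. Also $DD^*=1$, $|D|\asymp|k-E|^{-1/4}$ at $E$, and $|D|\asymp1$ at $d$. The condition $\ln D(\infty)=0$ means $\Re\av{\ln (W_0/W)}=\Re\av{s\ln (W_0/W)}=0$, which is equivalent to \eqref{W0}. Conversely, these properties determine the pair $(\ln D,\ln W_0)$, and it depends additively on $\ln W$.

Let $\chi=\sqrt{\zeta/R}\sim1/k$. It is single-valued off $\gamma\cup\bar\gamma$, and $\chi^*=\chi/\zeta$. On $\gamma$ we have $\chi_-=-\ii\chi_+c/\zeta_+$; the sign is read off at $E$. For $\Lambda\ne0$ define $N_\Lambda$ by $N_{22}=N_{11}^*$, $N_{21}=-N_{12}^*$ and
\begin{equation}\label{N}
N_{11}=\chi\,\phi(\zeta),\qquad N_{12}=-\frac{\ii c}{\Lambda}\,\frac{\chi}{\zeta}\,\phi\Big(\frac{c^2}{\zeta}\Big),\qquad
\phi(X)=\frac{2\ii\varkappa\,\vartheta(X|\Lambda|^{-2})}{\vartheta(|\Lambda|^{-2})\,\varpi(X)} .
\end{equation}
The only pole of $\phi(\zeta)$ is at $k=\infty$, where $\chi$ cancels it, and $\phi(c^2/\zeta)$ has no poles. Since $1-\zeta\sim2\ii\varkappa/k$, we have $N_\Lambda(\infty)=I$.

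For any function $\phi$, a row of the form \eqref{N} has the jump $\left(\begin{smallmatrix}0&-1/\Lambda\\ \Lambda&0\end{smallmatrix}\right)$ on $\gamma$. The identities $\vartheta(p^2X)=\vartheta(X)/(pX)$ and $\varpi(p^2X)=-\varpi(X)/X$ give $\phi(p^2X)=-|\Lambda|^2\phi(X)/p$. It follows that the second row has the same form, with $\phi(X)$ replaced by $\ii\bar c\,\phi(\bar c^2X)/\bar\Lambda$. Thus $N_\Lambda$ has this constant jump, and its singularities are at most inverse fourth roots. By Liouville's theorem $\det N_\Lambda=1$, and $N_\Lambda$ is the only such matrix. In particular $N_{c^{2m}\Lambda}=N_\Lambda\zeta^{m\sigma_3}$ for $m\in\mathbb Z$.

Hence \eqref{model} is solved by
\begin{equation}\label{NN}
\NN=N_\Lambda D^{-\sigma_3},\qquad\Lambda=SW_0,
\end{equation}
and
\[
2\ii\lim_{k\to\infty}k\NN_{12}=\frac{4\ii\varkappa c}{\Lambda}\,\frac{\vartheta(c^2|\Lambda|^{-2})}{\vartheta(|\Lambda|^{-2})\varpi(c^2)}=q_{el}.
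\]
For the last equality, replace $j$ by $-j-1$ in the numerator.

\subsection{Uniform estimates}

Write $W=w\e^{2\ii t\theta}$ with $w=f\delta^{-2}$. Let $(D_w,w_0)$ be the pair \eqref{D}, \eqref{W0} built from $w$. The function $G=g-\theta+\ii\eta\ln\zeta$ is single-valued off $\gamma\cup\bar\gamma$, real on $\R$, and zero at infinity. The sum of the boundary values of $\theta+G$ on $\gamma$ is a constant, with imaginary part $2\eta\ln|c|$. By uniqueness and additivity,
\begin{equation}\label{split}
D=\e^{\ii tG}D_w,\qquad |W_0|=|c|^{-2\nu}|w_0| .
\end{equation}

\begin{lem}\label{l:est}
We have $|c|\asymp\eta$ and $|w_0|\asymp\eta^{1/2}$. Outside $U\cup\bar U$ we have $|\zeta|\asymp|D_w|\asymp1$. (Here $\bar U$ is the mirror image of $U$.) As $\eta\to0$, $\varkappa=B+O(\eta)$ and
\begin{equation}\label{cW}
c=\frac{\ii\eta}{16B^2}\,\e^{O(\eta\ln\eta)},\qquad
W_0=\frac{c_0}{\delta_A^2}\sqrt{\frac{\eta}{8B}}\;\e^{2\ii t\theta(E)-2\nu}\,\e^{O(\nu\eta)+O(\eta\ln\eta)} .
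\end{equation}
\end{lem}

\begin{proof}
The quantities $c,w_0,\zeta,D_w$ depend only on $k_0$, so for $k_0^\circ>A$ continuity suffices. Let $k_0^\circ=A$. Outside $U\cup\bar U$ we have $R=(k-E)(k-\bar E)(1+O(\eta))$. This gives the estimate of $\varkappa$, and $\zeta=\frac{k-E}{k-\bar E}(1+O(\eta))$.

Compute $\ln c$ along the vertical ray above $E$. Replacing $\sqrt{(s-\bar E)(s-\bar d)}$ by $s-\bar E$ causes an error $O(\eta\ln\eta)$, and
\[
\int_\infty^E\frac{\dd s}{(s-\bar E)\sqrt{(s-E)(s-d)}}=\frac1{\sqrt{E-\bar E}\sqrt{d-\bar E}}\,\ln\frac{\sqrt{E-\bar E}-\sqrt{d-\bar E}}{\sqrt{E-\bar E}+\sqrt{d-\bar E}} .
\]
So $c=\frac{\ii(d-E)}{8B}\e^{O(\eta\ln\eta)}$. By \eqref{small}, $y'(E)=8B+O(\eta\ln\eta)$ and $d-E=\frac{\eta}{2B}\e^{O(\eta\ln\eta)}$. This proves the formula for $c$.

In the variable $y/\eta\in[0,4]$, the average $\av\cdot$ has density $1+O(\eta)$ with respect to the arcsine law. Under that law $\ln(y/\eta)$ has mean $0$ and $y/\eta$ has mean $2$. On $\gamma$ we have $s-\av s=O(\eta)$ and
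\[
\ln w=\ln\Big(\frac{c_0}{\delta(E)^2}\sqrt{\frac{\eta}{y'(E)}}\Big)+\frac12\ln\frac y\eta+O(\eta),\qquad 2\ii t\theta=2\ii t\theta(E)-ty+O(\nu\eta).
\]
Substitution into \eqref{W0} gives the estimates of $w_0$ and $W_0$. It also shows that $\ln (w_0/w)$ is bounded in $L^1$ of the arcsine law. By \eqref{D}, $\ln D_w$ is bounded on $\partial U\cup\partial\bar U$, and hence outside $U\cup\bar U$.
\end{proof}

Choose the integer $m\ge0$ so that
\begin{equation}\label{m}
\sigma:=\nu-\tfrac14-m\in[-\tfrac12,\tfrac12).
\end{equation}
Then $n=m$ if $\sigma\ge0$, and $n=m-1$ if $\sigma<0$. Put $F=\zeta^mD$ and $N=N_{c^{2m}\Lambda}$. Then $\NN=NF^{-\sigma_3}$. By \eqref{split} and Lemma~\ref{l:est}, outside $U\cup\bar U$,
\begin{equation}\label{F}
F\e^{\ii t\theta}=\zeta^{m-\nu}D_w\e^{\ii tg},\qquad |F^2\e^{2\ii t\theta}|\asymp\e^{-2t\Im g},\qquad N=O(1).
\end{equation}
Only the last bound needs comment. Stirling's formula gives $S\asymp1$, so $\Lambda_m=c^{2m}\Lambda$ satisfies $|\Lambda_m|\asymp\eta^{-2\sigma}$. Thus $p\lesssim|\Lambda_m|^2\lesssim1/p$. On $\partial U$ the factors $\varpi$ in \eqref{N} are bounded below, and the theta series give $N_{11}=O(1)$ and $N_{12},N_{21}=O(|c|(|\Lambda_m|+|\Lambda_m|^{-1}))=O(1)$. Likewise $N_{22}=O(1)$. Symmetry and the maximum principle extend the bound to the exterior of $U\cup\bar U$.

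\section{Long-time asymptotics}

\subsection{Opening of the lenses}

Let $\nu\ge\frac14$; the other case is treated in Section~\ref{s:ahead}. Draw a curve $\ell_1$ from $\mu$ to $\e^{\ii\pi/4}\infty$ on the right of $\Sigma$. In the bounded part of the plane it is so close to $\Sigma$ that $r$ continues up to it. (For $k_0^\circ=A$ we take it in a thin fixed strip on the right of $\Re k=A$.) Draw $\ell_3$ from $-\infty$ to $\mu$ in a thin strip above $\R$ in which $1+rr^*$ is analytic and nonzero; far to the left it is horizontal. Let $\ell_2,\ell_4$ be the mirror images of $\ell_1,\ell_3$.

Take $U$ at a positive distance from these curves and so small that $f/\sqrt{k-E}$ is analytic and nonzero in it. Let the cut $\ell_0$ of $r$ run from $E$ along $y^{-1}([0,\infty))$ to $\partial U$, and then on to $\ell_1$ within $\{\Im g>0\}$. In $\C_+$ put
\[
T=\begin{cases}
I&\text{between $\ell_1$ and }\R,\\[1mm]
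\mat10{r\e^{2\ii t\theta}}1&\text{above }\ell_1\cup\ell_3,\\[4mm]
\mat10{r\e^{2\ii t\theta}}1\mat1{-\frac{r^*}{1+rr^*}\e^{-2\ii t\theta}}01&\text{between $\ell_3$ and }\R,
\end{cases}
\]
and put $T=\sigma_2T^*\sigma_2$ in $\C_-$. Define $M^{(1)}=YT\delta^{-\sigma_3}$. It tends to $I$ at infinity and equals $M\delta^{-\sigma_3}$ far up the imaginary axis. On $(-\infty,\mu)$ we have $T_+=T_-(1+|r|^2)^{\sigma_3}$, so $M^{(1)}$ has no jump on $\R$. Its jumps $M^{(1)}_-=M^{(1)}_+J^{(1)}$ are
\begin{equation}\label{J1}
\mat10W1\text{ on }\ell_0,\quad \mat10{-r\delta^{-2}\e^{2\ii t\theta}}1\text{ on }\ell_1,\quad \mat1{-\frac{r^*\delta^2}{1+rr^*}\e^{-2\ii t\theta}}01\text{ on }\ell_3,
\end{equation}
and the symmetric ones in $\C_-$.

Let $U_\mu$ be a small disk of fixed radius centered at $\mu$. Outside $U\cup U_\mu$ we have $\Im g\ge\mathrm{const}\,(1+|k|)$ on $\ell_0\cup\ell_1$, and $\Im g\le-\mathrm{const}\,(1+|k|)$ on $\ell_3$. This follows from Lemma~\ref{l:g} and, for $k_0^\circ=A$, from $\Im g=\Im\theta+O(\eta)$. By \eqref{F}, $\NN J^{(1)}\NN^{-1}-I$ is exponentially small there in $L^1\cap L^\infty$.

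\subsection{Generalized Laguerre polynomials of arbitrary degree}

Let $\pi_j$ be the monic orthogonal polynomials for the weight $\omega(z)=z^{1/2}\e^{-z}$ on $\R_+$. Their squared norms are $h_j=j!\,\Gamma(j+\frac32)$. Put
\[
Q_j(z)=\int_0^\infty\frac{\pi_j(s)\omega(s)}{z-s}\dd s=j!\int_0^\infty\frac{s^{j+1/2}\e^{-s}}{(z-s)^{j+1}}\dd s .
\]
With $z=\nu(v+2+v^{-1})$, $|v|>1$, define for $j\in\mathbb Z$
\[
\pi_j^0=\frac{(\nu v)^j\,\e^{\nu/v}}{(1+v^{-1})^{1/2}(1-v^{-2})^{1/2}},\qquad
Q_j^0=\frac{\e^{-\nu/v}(1+v^{-1})^{1/2}}{(\nu v)^{j+1}(1-v^{-2})^{1/2}},\qquad h_j^0=2\pi\nu^{2j+3/2}\e^{-2\nu}.
\]
Note that $S=h_n/h_n^0$.

\begin{lem}\label{l:lag}
Fix $\varepsilon>0$. Uniformly for $\nu\ge\frac14$, integers $j\ge0$ with $|j-\nu|\le2$, and $\operatorname{dist}(z,[0,4\nu])\ge\varepsilon\nu+12$, including both banks of $\R_+$,
\[
\pi_j=\pi_j^0\,(1+O(z^{-1})),\qquad Q_j=h_jQ_j^0\,(1+O(z^{-1})).
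\]
\end{lem}

\begin{proof}
By symmetry let $\Im z\ge0$. First replace $\nu$ by $\kappa=j+\frac34$ in the definitions of $v,\pi^0_j,Q^0_j$. The functions $z^{3/4}\e^{-z/2}\pi_j$ and $z^{1/4}\e^{z/2}Q_j$ solve Whittaker's equation
\[
X''=(f_0+f_1)X,\qquad f_0=\frac14-\frac\kappa z,\qquad f_1=-\frac3{16z^2}.
\]
They are recessive at $+\infty$ and at $-\infty$, respectively.

We use the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Olver}. With $\xi=\int f_0^{1/2}\dd z$, there are solutions $f_0^{-1/4}\e^{\pm\xi}(1+\epsilon_\pm)$ such that $|\epsilon_\pm|\le\e^{\mathcal V}-1$. Here $\mathcal V$ is the integral of $|f_0^{-1/4}(f_0^{-1/4})''-f_1f_0^{-1/2}|$ along a path from a fixed, possibly infinite, point to $z$, on which $\pm\Re\xi$ does not decrease. In our case, for $v=\varrho\e^{\ii\varphi}$,
\[
\xi=\tfrac\kappa2(v-v^{-1}-2\ln v),\qquad \Re\xi=\tfrac\kappa2\big((\varrho-\varrho^{-1})\cos\varphi-2\ln\varrho\big).
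\]
In the $v$-plane, go from $+\infty$ along the real axis to $\varrho$ and then along the circle to $v$. On this path $\Re\xi$ decreases. On the analogous path from $-\infty$ it increases. On both paths $|v|$ is bounded away from $1$ and the integrand is $O(z^{-2})$, so $\mathcal V=O(z^{-1})$. Normalizing by $\pi_j\sim z^j$ and $Q_j\sim h_jz^{-j-1}$, we obtain the lemma with $\kappa$ in place of $\nu$.

It remains to move the parameter from $\kappa$ to $\nu$, a distance less than $3$. At fixed $z$,
\[
\partial_\nu(\nu v)=-\frac{2v}{v-1},\qquad \partial_\nu\ln\big((\nu v)^j\e^{\nu/v}\big)=\frac{2(\nu-j)}{\nu(v-1)}=O(z^{-1}),\qquad\partial_\nu v^{-1}=O(z^{-1}).
\]
Hence $\ln\pi_j^0$ and $\ln Q_j^0$ change by $O(z^{-1})$.
\end{proof}

\subsection{Parametrix in a vicinity of $\gamma$}\label{s:band}

Let $z=ty(k)$, so that $v$ is the variable in \eqref{v}. With $m$ from \eqref{m}, put
\[
L=\mat{Q_{m-1}/h_{m-1}}{2\pi\ii\,\pi_{m-1}/h_{m-1}}{Q_m/(2\pi\ii)}{\pi_m},\qquad
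L^0=\mat{Q^0_{m-1}}{2\pi\ii\,\pi^0_{m-1}/(Sh^0_{m-1})}{Sh_m^0Q^0_m/(2\pi\ii)}{\pi^0_m}.
\]
For $m=0$ the first row of $L$ is $(1,0)$. The matrix $L$ is bounded at $0$, has determinant $1$, and satisfies $L_-=L_+\left(\begin{smallmatrix}1&0\\ \omega&1\end{smallmatrix}\right)$ on $\R_+$. On $(0,4\nu)$ we have $v_-=1/v_+$, which gives $h_j^0Q^0_{j,\mp}=\pm2\pi\ii\,\omega\,\pi^0_{j,\pm}$. Therefore
\begin{equation}\label{L0}
L^0_-=L^0_+\mat0{-1/(S\omega)}{S\omega}0,\qquad L^0_{11}L^0_{22}=\frac1{1-v^{-2}},\qquad L^0_{12}L^0_{21}=\frac{v^{-2}}{1-v^{-2}},
\end{equation}
and $\det L^0=1$.

The ratio $W/\omega(z(k))$ is analytic and nonzero in $U$. Write it as $V^2$ and define
\[
M_\infty=\NN V^{-\sigma_3}(L^0)^{-1}LV^{\sigma_3}\quad\text{in }U .
\]
By \eqref{model} and \eqref{L0}, the factor $\NN V^{-\sigma_3}(L^0)^{-1}$ has no jump on $\gamma$. It equals $N\,[L^0(FV)^{\sigma_3}]^{-1}$, and both matrices here have at most inverse fourth root singularities at $E$ and $d$. So this factor is analytic in $U$. Consequently $M_\infty$ is bounded and has exactly the jump \eqref{J1} in $U$.

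\begin{lem}\label{l:match}
On $\partial U$ we have $M_\infty\NN^{-1}=I+O(t^{-1})$, uniformly for $\nu\ge\frac14$.
\end{lem}

\begin{proof}
We have $M_\infty\NN^{-1}=N\,\Xi\,N^{-1}$ with $\Xi=(FV)^{-\sigma_3}(L^0)^{-1}L(FV)^{\sigma_3}$. Since $N$ is bounded, it suffices to estimate $\Xi$.

Put $S_j=h_j/h_j^0$ and write $L_{ij}=L^0_{ij}(1+\epsilon_{ij})$. On $\partial U$ we have $|z|\asymp t$, and Lemma~\ref{l:lag} gives
\[
\epsilon_{11},\epsilon_{22}=O(t^{-1}),\qquad\epsilon_{21}=\frac{S_m}S-1+O(t^{-1}),\qquad\epsilon_{12}=\frac S{S_{m-1}}-1+O(t^{-1}).
\]
For $m=0$ we have instead $\epsilon_{12}=-1$. Then $\nu\asymp1$ and $\sigma\ge0$, and $\epsilon_{11}=O(t^{-1})$ follows directly from the formula for $Q^0_{-1}$. For $m\ge1$ we have $S_m/S_{m-1}=m(m+\frac12)/\nu^2=1+O(\nu^{-1})$. Since $S=S_n$, in all cases
\begin{equation}\label{eps}
\begin{aligned}
&\sigma\ge0:&\epsilon_{21}&=O(t^{-1}),&\epsilon_{12}&=O(\nu^{-1});\\
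&\sigma<0:&\epsilon_{21}&=O(\nu^{-1}),&\epsilon_{12}&=O(t^{-1}).
\end{aligned}
\end{equation}
By \eqref{L0} and $|v|\asymp1/\eta$, the diagonal entries of $\Xi$ are $1+O(t^{-1}+\eta^2/\nu)=1+O(t^{-1})$.

For the other two entries introduce
\[
\Theta=(FV)^2\frac{L^0_{21}}{L^0_{22}}=-\ii S\,F^2W\,v^{-2m-3/2}\e^{\nu(v-1/v)} .
\]
By \eqref{v} and \eqref{F}, $|\Theta|\asymp|v|^{2\nu-2m-3/2}\asymp\eta^{1-2\sigma}$. Hence
\[
\Xi_{21}=\frac{\Theta\,(\epsilon_{21}-\epsilon_{11})}{1-v^{-2}}=O(\eta^{1-2\sigma})(\epsilon_{21}-\epsilon_{11}),\qquad
\Xi_{12}=\frac{\epsilon_{12}-\epsilon_{22}}{\Theta\,(v^2-1)}=O(\eta^{1+2\sigma})(\epsilon_{12}-\epsilon_{22}).
\]
Both factors $\eta^{1\mp2\sigma}$ are bounded. By \eqref{eps}, the error of order $\nu^{-1}$ is always multiplied by $\eta^{1+2|\sigma|}=O(\eta)$. As $\eta/\nu=t^{-1}$, the lemma follows.
\end{proof}

In $\bar U$ we put $M_\infty=\sigma_2M_\infty^*\sigma_2$.

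\subsection{The region $\nu<\frac14$}\label{s:ahead}

Here $k_0^\circ\le A$ for large $t$. We use the same transformation with $g=\theta$, $\mu=k_0$, $\NN=N=I$ and $F=1$. If $k_0^\circ<A$, the curve $\ell_1$ passes to the left of $E$, and neither $\ell_0$ nor $U$ is needed.

If $k_0^\circ=A$, let $\ell_0$ be horizontal and let $U$ be a small fixed disk centered at $E$. In $U$ put
\[
M_\infty=\mat10{-\frac1{2\pi\ii}\int_{\ell_0}\frac{W(s)\dd s}{s-k}}1 .
\]
This matrix has the required jump. On $\ell_0$ we have $|W|\le\mathrm{const}\,|s-E|^{1/2}\e^{-8Bt(\Re s-k_0)}$. Near $\ell_0\cap\partial U$ the function $W$ is analytic and exponentially small, so the path can be bent there. Hence $M_\infty-I=O(t^{-3/2}\e^{8Bt(k_0-A)})$ on $\partial U$. For $\nu<\frac14$, \eqref{small} gives $8Bt(k_0-A)\le\frac12\ln t+O(1)$. So the conclusion of Lemma~\ref{l:match} holds in this case too.

\subsection{Parabolic cylinder functions}

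We use the standard model solution \cite{Its}, in the form of \cite[Section 5.1.4]{KM}. Let $(r_0,\rho_0)\in\C^2$ be near a point with $\rho_0=\bar r_0$, and let $\tau=\frac1{2\pi}\ln(1+r_0\rho_0)$. There is a matrix $P(\lambda;r_0,\rho_0)$ of determinant $1$, analytic in the parameters and in $\lambda$ off the rays $\arg\lambda=\pm\frac\pi4,\pm\frac{3\pi}4$, with $P\lambda^{-\ii\tau\sigma_3}$ bounded at $0$. Its jumps are those of $M^{(1)}$ on $\ell_1,\dots,\ell_4$, with $r,r^*,\delta,t\theta$ replaced by $r_0,\rho_0,\lambda^{-\ii\tau},\lambda^2$. Locally uniformly in the parameters,
\[
P=I+\frac1{2\lambda}\mat0{\e^{\ii\pi/4}\beta_1}{\e^{3\ii\pi/4}\beta_2}0+\mat{O(\lambda^{-2})}{O(\lambda^{-3})}{O(\lambda^{-3})}{O(\lambda^{-2})},\qquad\lambda\to\infty,
\]
\[
\beta_1=\frac{\rho_0\,\Gamma(1-\ii\tau)\,2^{2\ii\tau}}{\sqrt{2\pi}\,\e^{\pi\tau/2}},\qquad
\beta_2=\frac{r_0\,\Gamma(1+\ii\tau)\,2^{-2\ii\tau}}{\sqrt{2\pi}\,\e^{\pi\tau/2}},\qquad\beta_1\beta_2=\tau .
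\]
We let the parameters depend on $k$, as was done for another model problem in \cite{KKMST}. This makes the parametrix exact.

Since $g''(\mu)>0$, we can set $\lambda^2=t(g(k)-g(\mu))$ in $U_\mu$, with $\lambda'(\mu)=\sqrt{tg''(\mu)/2}$. We let the $\ell_j$ follow the four rays there. Put
\[
K=\delta(k)\lambda^{\ii\tau(k)}\,\frac{\e^{\ii\lambda^2-\ii t\theta}}{F},\qquad
M_\infty=NK^{\sigma_3}P(\lambda;r(k),r^*(k))\,(KF)^{-\sigma_3}\quad\text{in }U_\mu .
\]
The jumps of $\delta$ and $\lambda^{\ii\tau(k)}$ cancel, so $K$ is analytic in $U_\mu$. By \eqref{F}, the analytic function $Kt^{-\ii\tau(k)/2}$ is bounded above and below uniformly in $t$. The matrix $M_\infty$ is bounded at $\mu$ and has exactly the jumps of $M^{(1)}$.

Choose $U_\mu$ so small that $|\Im\tau|\le\frac1{10}$ in it. Then on $\partial U_\mu$
\begin{equation}\label{A}
M_\infty\NN^{-1}=I+\frac{\mathcal A(k)}{k-\mu}+O(t^{-1}),\qquad \mathcal A=N\mat0{\alpha_1}{\alpha_2}0N^{-1}=O(t^{-2/5}),
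\end{equation}
where
\[
\alpha_1=\e^{\ii\pi/4}K^2\beta_1\frac{k-\mu}{2\lambda},\qquad\alpha_2=\e^{3\ii\pi/4}K^{-2}\beta_2\frac{k-\mu}{2\lambda}
\]
are analytic in $U_\mu$. At $k=\mu$ we have $|F|=|K|=1$ and
\begin{equation}\label{alpha}
2\ii\alpha_1=\sqrt{\frac{2\tau}{tg''}}\,\frac{\e^{\ii\psi}}{F^2},\qquad\alpha_2=-\bar\alpha_1,\qquad
\alpha_{1,2}'=\pm\ii\tau'\alpha_{1,2}\ln t+O(t^{-1/2}).
\end{equation}

\subsection{Calculation of the error matrix}\label{s:err}

Put $M_\infty=\NN$ outside $U\cup\bar U\cup U_\mu$, and let $\EE=M^{(1)}M_\infty^{-1}$. This matrix is analytic in the three neighborhoods and tends to $I$ at infinity. Write its jump as $\EE_-=\EE_+(I+\Delta)$, with the closed curves oriented counterclockwise. Then $\Delta$ is given by \eqref{A} on $\partial U_\mu$, is $O(t^{-1})$ on $\partial U\cup\partial\bar U$, and is exponentially small on the other arcs.

The contour consists of finitely many uniformly Lipschitz arcs, so the Cauchy operator $\mathcal C_+$ is uniformly bounded in $L^2$. The Neumann series for $\EE_+=I-\mathcal C_+[\EE_+\Delta]$ gives
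\[
\lim_{k\to\infty}k(\EE-I)=\frac1{2\pi\ii}\int(I-\mathcal C_+\Delta)\Delta\,\dd s+O(t^{-6/5})
=\mathcal A(\mu)-\mathcal A'(\mu)\mathcal A(\mu)+O(t^{-1}).
\]
Here we used that $\mathcal C_+$ maps $\mathcal A/(k-\mu)$ on $\partial U_\mu$ to $(\mathcal A(k)-\mathcal A(\mu))/(k-\mu)$. Therefore
\[
q=2\ii\lim_{k\to\infty}k\NN_{12}+2\ii\big(\mathcal A-\mathcal A'\mathcal A\big)_{12}(\mu)+O(t^{-1}).
\]
The first term is $q_{el}$ for $\nu\ge\frac14$ and zero otherwise. By \eqref{alpha} and $\NN=NF^{-\sigma_3}$, at $k=\mu$,
\[
2\ii\mathcal A_{12}=2\ii(N_{11}^2\alpha_1-N_{12}^2\alpha_2)=\sqrt{\frac{2\tau}{tg''}}\,\big(\NN_{11}^2\e^{\ii\psi}-\NN_{12}^2\e^{-\ii\psi}\big).
\]
Since $N'(\mu)=O(1)$ and $\alpha_1\alpha_2=-\tau/(2tg'')$,
\[
\mathcal A'\mathcal A=-\frac{\ii\tau\tau'\ln t}{2tg''}\,N\sigma_3N^{-1}+O(t^{-1}),\qquad(N\sigma_3N^{-1})_{12}=-2\NN_{11}\NN_{12}.
\]
This proves Theorems~\ref{t1} and~\ref{t2}.\qed

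\begin{rem}
Suppose $a$ has finitely many zeros $k_j\in\C_+$, of any multiplicity, with $\Re k_j\ne A$. Add to the Basic RH problem the usual pole conditions, which state that $Y$ is entire. Zeros with $\Re k_j>A$ can only lower $k_*$. For the zeros with $\Re k_j<A$, omit them from the definition of regularity and multiply $\delta$ by $\prod(k-\bar k_j)/(k-k_j)$, with multiplicities. In a small disk around each of them, multiply $T$ on the right by $\left(\begin{smallmatrix}1&-\e^{-2\ii t\theta}/r\\0&1\end{smallmatrix}\right)$. Then $M^{(1)}$ has no poles. If $k_0^\circ$ exceeds the real parts of these zeros, then $\Im g<0$ on the new circles, and the new jumps of $\EE$ are exponentially small. So both theorems hold for such $k_0$, with the modified $\delta$.
\end{rem}

\subsection{Asymptotic solitons and the elliptic wave}

\begin{proof}[Proof of Corollary~\ref{c1}]
Formula \eqref{qel} does not change under $\Lambda\mapsto c^2\Lambda$. So we may take $Z_j=c^{j(j-1)}X^j$ with $X=c^{2n+1}\Lambda$. By \eqref{split} and Lemma~\ref{l:est},
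\begin{equation}\label{X}
|X|\asymp\eta^{-2s},\qquad s=\nu-n-\tfrac34\in[-\tfrac12,\tfrac12).
\end{equation}
In this range $q_{el}$ and its derivative in $\ln|X|$ are bounded. We may therefore assume that $\eta$ is small. Keeping the terms $Z_0=1$ and $Z_1=X$, we get
\begin{equation}\label{sech}
q_{el}=\frac{4\ii B\bar X}{1+|X|^2}+O(\eta).
\end{equation}
By \eqref{S} and \eqref{cW}, the powers of $\nu$ and the factors $\e^{\pm2\nu}$ cancel in $X$:
\[
X=\ii(-1)^n\,\frac{n!\,\Gamma(n+\frac32)}{2\pi}\,\frac{\sqrt{2B}\,c_0\,\e^{2\ii t\theta(E)}}{\delta_A^2\,(16B^2t)^{2n+3/2}}\;\e^{O(\nu\eta\ln\eta)} .
\]
Without the last factor, the main term of \eqref{sech} is $q_{sol}$. That term is a Lipschitz function of $\ln X$, and $\nu\eta|\ln\eta|=O(\nu^2t^{-1}\ln t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
By the duplication and Stirling formulas,
\[
S=\frac{(2n+1)!\,\e^{2\nu}}{\sqrt{2\pi}\,(2\nu)^{2n+3/2}},\qquad\ln S=\frac{s^2-\frac1{48}}{\nu}+O(\nu^{-2}).
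\]
The passage from $q_{el}$ to $q_W$ replaces $X$ by $X/S$. Hence $q_{el}-q_W=O(\nu^{-1})$, which proves the upper bound.

Now let $n\to\infty$ and $n=o(\sqrt t)$. By \eqref{X} and continuity in $x$, there is a point where $|X|=\e$. At this point $s=O(1/\ln t)$, so $\ln S\sim-1/(48n)$. By \eqref{sech},
\[
|q|-|q_W|=\frac{2B}{\cosh1}-\frac{2B}{\cosh(1-\ln S)}+O(\eta+t^{-1/2}).
\]
The explicit difference has exact order $1/n$, and the remainder is $o(1/n)$.
\end{proof}

\end{document}
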